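\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb C}
\def\bB{\mathbb B}
\def\bCP{\mathbb C\mathbb P}
\def\la{\langle}
\def\ra{\rangle}

\title[A dimension count for proper mappings]{A dimension count for proper mappings into $\ell$-concave quadric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ebenfelt's theorem on the degree of proper holomorphic mappings from certain $\ell$-concave domains in projective space into quadric domains. The proof differentiates the polarized mapping identity once and counts dimensions. It uses no normal forms and no local rigidity or transversality theorems. It also gives the conclusion under a weaker numerical hypothesis.
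\end{abstract}
\maketitle

\section{Introduction}

Holomorphic mappings between hyperquadrics of positive signature are severely restricted when the two signatures are close, however large the codimension is. This was shown by Baouendi and Huang \cite{BH05} for equal signatures, and by Baouendi, Ebenfelt and Huang \cite{BEH11} for a small signature difference; see also \cite{HLTX22}. On the global side, Ng \cite{Ng13} used Feder's theorem to prove that proper mappings from an $\ell$-concave into an $\ell'$-concave quadric domain are linear if $\ell'<2\ell$. Ebenfelt \cite{E13} extended this to a class of source domains of higher degree. His proof depends on three earlier results: the transversality theorem of \cite{BER07}, the partial rigidity theorem of \cite{ES}, and the normal form of \cite{EHZ05}. Gao and Ng \cite{GN21} later found a much simpler approach to the local theory when the source is a hyperquadric, based on the images of linear subspaces and a hyperplane restriction theorem; see also \cite{Gao24}. The boundaries of Ebenfelt's domains, however, need not be hyperquadrics, even locally.

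The purpose of this paper is to prove Ebenfelt's theorem in full from textbook facts alone. We first fix notation. On $\bC^{n+2}$, with standard basis $e_0,\ldots,e_{n+1}$, put
\[
\la Z,W\ra_\ell:=-\sum_{i=0}^{\ell}Z_i\bar W_i+\sum_{i=\ell+1}^{n+1}Z_i\bar W_i ,
\]
and let $\bB^{n+1}_\ell:=\{[Z]\in\bCP^{n+1}\colon \la Z,Z\ra_\ell<0\}$. The same notation is used in other dimensions. A subspace is called \emph{negative} if the form is negative definite on it, and $\perp$ always refers to the indefinite form.

Fix integers $1\leq\ell\leq n\leq N_0$ and $m\geq1$. Let $P=(P_{\ell+1},\ldots,P_{N_0+1})$ consist of homogeneous polynomials of degree $m$ in the variables $Z_0,Z_{\ell+1},\ldots,Z_{n+1}$, with
\begin{equation}\label{e:P=0}
P(Z_0,0,\ldots,0)\equiv0 .
\end{equation}
Write $Q(w):=P(1,w)$ for $w\in\bC^{n+1-\ell}$, and assume:
\medskip

\noindent{\bf (I)} The Jacobian matrix of $Q$ has rank $n+1-\ell$ at some point.
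\medskip

\noindent
Define
\[
f(Z):=(Z_0^m,\ldots,Z_\ell^m,P_{\ell+1},\ldots,P_{N_0+1}),\qquad
\rho(Z,\bar W):=\la f(Z),f(W)\ra_\ell .
\]
The source domains in \cite{E13} are
\begin{equation}\label{e:Omega}
\Omega:=\{[Z]\in\bCP^{n+1}\colon \rho(Z,\bar Z)<0\}.
\end{equation}
By \eqref{e:P=0}, $\Omega$ contains the projective $\ell$-plane
\[
X:=\{Z_{\ell+1}=\cdots=Z_{n+1}=0\}.
\]

\begin{example}\label{ex:ex1}
Let $N_0=n$ and $P_k=Z_0^{m-p_k}Z_k^{p_k}$, where $1\leq p_k\leq m$. These are the pseudohyperboloids of \cite{E13}, and $m=1$ gives $\Omega=\bB^{n+1}_\ell$. If $p_k<m$, then $f(e_k)=0$. Thus we must allow $f$ to vanish away from the origin.
\end{example}

A rational mapping can be written as $H=[F]$, where the components of $F$ are homogeneous polynomials of one degree without a common factor. That degree is $\deg H$. We prove the following.

\begin{theorem}\label{thm:main}
Let $\Omega$ be given by \eqref{e:Omega}, where $P$ satisfies \eqref{e:P=0} and {\bf (I)}. Let $H\colon\Omega\to\bB^{N+1}_{\ell'}$ be proper and holomorphic, with $\ell\leq\ell'\leq N$. Then $H$ is rational. If moreover
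\begin{equation}\label{e:hyp}
(\ell'-\ell)+\min(N_0-n,1)<\ell,
\end{equation}
then $\deg H=m$.
\end{theorem}

\begin{remark}
This contains the main result of \cite{E13} (Theorem 1.3 there), which assumes $(\ell'-\ell)+(N_0-n)<\ell$, as well as $\ell\leq n/2$, $\ell'\leq N/2$ and $N\geq n$. When $\ell'\leq2\ell-2$, condition \eqref{e:hyp} places no restriction on $N_0$. We make no claim about the more general domains of \cite[Proposition 1.5]{E13}.
\end{remark}

The degree will be determined by the following elementary inequality. By a \emph{variety} we mean a Zariski locally closed subset of projective space, possibly reducible. Its dimension is the largest dimension of a component, and $\dim\emptyset=-1$.

\begin{proposition}\label{prop:main}
Let $\Omega\subset\bCP^{n+1}$ be any domain and $H=[F]\colon\Omega\to\bB^{N+1}_{\ell'}$ a proper mapping, where $F$ is a homogeneous polynomial mapping of positive degree without zeros over $\Omega$. Let $Y\subset\Omega$ be a variety and $E\subset\bC^{N+2}$ a negative subspace such that $F(Z)\perp E$ for all $[Z]\in Y$. Then
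\[
\dim Y+\dim E\leq\ell' .
\]
\end{proposition}

Here is how it is used. Properness gives an identity $\la F(Z),F(W)\ra_{\ell'}=A\rho$, and we have to show that the polynomial $A$ is constant. A product vanishes to second order where both factors vanish. Hence, on the set $A(Z,\bar p)=\rho(Z,\bar p)=0$, the vector $F(Z)$ is orthogonal to the whole image of the derivative $F'(p)$. If $A$ is not constant, this set has codimension at most two, and for a suitable $p$ it is too large for Proposition \ref{prop:main}.

\begin{remark}
Several ingredients come from earlier work. Polarization of the mapping identity goes back to Webster \cite{Web77}. For quadric sources, the multiplier $A$ is studied in \cite{GN18} and \cite{Gao24}. Compact subvarieties of the source are exploited in \cite{Ng13}, and \cite{E13} ends by intersecting $X$ with a set defined by few equations. The way we use Proposition \ref{prop:main} resembles Zak's theorem on tangencies \cite{Zak93}, which we do not need. Rationality is proved by Kronecker's classical criterion, in the manner of the Weierstrass--Hurwitz theorem on separately rational functions (cf.\ \cite{BM48}).
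\end{remark}

Section \ref{s:lemmas} establishes rationality and the divisibility behind the identity above. Section \ref{s:proofs} contains the proofs of the proposition and the theorem.

\section{Two Lemmas}\label{s:lemmas}

Throughout this section, $\Omega$ is as in Theorem \ref{thm:main}, and $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{lem:rat}
Every holomorphic mapping $H\colon\Omega\to\bCP^{N+1}$ is rational. If $H=[F]$ in lowest terms, then $F$ has no zeros over $\Omega$.
\end{lemma}

\begin{proof}
Increasing $|Z_1|$ decreases $\rho(Z,\bar Z)$, so every point of $\Omega$ can be joined to $[e_1]$ within $\Omega$. Thus $\Omega$ is connected, and it suffices to prove rationality near the origin of the chart $Z=(1,z)$. Let $h$ be a component of $H$ in an affine chart containing $H(0)$, and let $h=\sum h_j$ be its expansion in homogeneous polynomials.

The line through $[e_0]$ and $[e_1]$ lies in $X\subset\Omega$. Hence, for $z$ in a small ball $U$ about $(1,0,\ldots,0)$, the projective line $\{[s:tz]\}$ lies in $\Omega$. The restrictions of $H$ to these lines are homotopic holomorphic mappings of $\bCP^1$, so they are rational of one degree $k$. Therefore, for $z\in U$, the function $h(tz)=\sum h_j(z)t^j$ is a quotient of polynomials in $t$ of degree at most $k$. The coefficients of the denominator give a nontrivial solution of the linear system
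\begin{equation}\label{e:hankel}
\sum_{i=0}^k b_i\,h_{j-i}(z)=0,\qquad j>k .
\end{equation}
The minors of order $k+1$ of this system thus vanish on $U$, and hence identically. So \eqref{e:hankel} has a nontrivial solution over the field $\bC(z)$, which we may take to consist of polynomials $b_i(z)$. Put $b(z,t)=\sum b_i(z)t^i$. By \eqref{e:hankel}, $b(z,t)h(tz)$ is a polynomial in $(z,t)$. Fixing $t\neq0$ with $b(\cdot,t)\not\equiv0$, we see that $h$ is rational.

Locally over $\Omega$ we have $F=\lambda G$, where $G$ is a nonvanishing holomorphic lift of $H$ and $\lambda$ is a holomorphic function. If $\lambda$ had a zero, the components of $F$ would vanish on a hypersurface and would have a common factor.
\end{proof}

In the next lemma, $Z$ and $\bar W$ are regarded as independent variables.

\begin{lemma}\label{lem:div}
The polynomial $\rho(Z,\bar W)$ is irreducible. It divides every polynomial $T(Z,\bar W)$ such that $T(Z,\bar Z)=0$ whenever $[Z]\in\partial\Omega$.
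\end{lemma}

\begin{proof}
Write $\rho=-\bar W_1^mZ_1^m+\sigma$, where $\sigma$ involves neither $Z_1$ nor $\bar W_1$. Since $Q$ is nonconstant and $Q(0)=0$, there is a point $w$ of least norm with $|Q(w)|=1$. By the Schwarz lemma, $|Q(tw)|\leq t$ for $0\leq t\leq1$. At the points $a_t=(1,0,\ldots,0,tw)$ we therefore have
\[
\rho(a_t,\bar a_t)=\sigma(a_t,\bar a_t)=|Q(tw)|^2-1\leq t^2-1,
\]
with equality for $t=1$. So $\rho$ and $\sigma$ vanish at $(a_1,\bar a_1)$, but their differentials do not. In particular, $\sigma$ has a simple irreducible factor. Since $\sigma$ is prime to $\bar W_1$, Eisenstein's criterion in the variable $Z_1$ shows that $\rho$ is irreducible.

Near $a_1$, the equation $\rho(Z,\bar Z)=0$ defines a smooth real hypersurface lying over $\partial\Omega$, and $T(Z,\bar Z)$ is a real-analytic multiple of $\rho(Z,\bar Z)$. By polarization, $T$ vanishes on a nonempty open subset of the irreducible hypersurface $\rho(Z,\bar W)=0$. Hence $\rho$ divides $T$.
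\end{proof}

\section{Proofs of Proposition \ref{prop:main} and Theorem \ref{thm:main}}\label{s:proofs}

We use two standard facts; see \cite[Chapters 2 and 3]{Mum76}.
\begin{itemize}
\item[(a)] On an irreducible projective variety of dimension $s$, any $k\leq s$ homogeneous equations of positive degree have a common solution, and every component of the solution set has dimension at least $s-k$. (Some of the equations may vanish identically.)
\item[(b)] If a morphism from a variety $Y$ to projective space has finite fibers, then the closure of its image in the usual topology is a projective variety of dimension $\dim Y$.
\end{itemize}

\begin{proof}[Proof of Proposition $\ref{prop:main}$]
Each fiber of $H$ is a compact analytic subset of one of the affine varieties $\{F_j\neq0\}$, and is therefore finite. By (b), the closure $V$ of $H(Y)$ is a projective variety of dimension $\dim Y$. Every $[v]\in V$ satisfies $v\perp E$ and $\la v,v\ra_{\ell'}\leq0$.

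Add $k=\ell'+1-\dim E$ vectors to $E$ so as to span a maximal negative subspace $E'$. If $\dim Y\geq k$, then by (a) some $[v]\in V$ is orthogonal to these $k$ vectors, and hence to $E'$. This is impossible, since the form is positive definite on $(E')^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Lemma \ref{lem:rat}, $H=[F]$ is rational, say of degree $d$, and $F$ has no zeros over $\Omega$. Put $R(Z,\bar W):=\la F(Z),F(W)\ra_{\ell'}$. The function $R(Z,\bar Z)$ is negative over $\Omega$ and, by properness, zero over $\partial\Omega$. Lemma \ref{lem:div} gives
\begin{equation}\label{e:basic}
\la F(Z),F(W)\ra_{\ell'}=A(Z,\bar W)\,\rho(Z,\bar W),
\end{equation}
where $A$ is a polynomial of bidegree $(d-m,d-m)$. The function $A(Z,\bar Z)$ is real, and it is positive over $\Omega$. In particular $d\geq m$. We assume \eqref{e:hyp} and $d>m$, and derive a contradiction.

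For $p\in\bC^{n+2}$, let
\[
S_p:=\{[Z]\in\bCP^{n+1}\colon A(Z,\bar p)=\rho(Z,\bar p)=0\}.
\]
Both equations have positive degree. Differentiating \eqref{e:basic} in $\bar W$, we get
\begin{equation}\label{e:orth}
F(Z)\perp F'(p)\xi\qquad\text{for all $[Z]\in S_p$ and $\xi\in\bC^{n+2}$}.
\end{equation}
The complex Hessian of $R(Z,\bar Z)$ at $p$ is the Hermitian form $\la F'(p)\xi,F'(p)\xi\ra_{\ell'}$. Call $p$ \emph{good} if this form has at least $\ell+1$ negative eigenvalues. This is an open condition, and it implies that the image of $F'(p)$ contains a negative subspace of dimension $\ell+1$. So if $p$ is good, then by \eqref{e:orth}, Proposition \ref{prop:main} and \eqref{e:hyp}, every variety $Y\subset S_p\cap\Omega$ satisfies
\begin{equation}\label{e:bound}
\dim Y\leq\ell'-\ell-1\leq\ell-2-\min(N_0-n,1).
\end{equation}

\smallskip
\noindent\emph{Step 1: We have $N_0=n$, and $\rho$ does not divide $A$.}
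Let $\hat X\cong\bC^{\ell+1}$ be the subspace lying over $X$. Let $-c<0$ be the maximum of $R(Z,\bar Z)$ on the unit sphere of $\hat X$, attained at $p$. On $\hat X$, the function $R(Z,\bar Z)+c|Z|^{2d}$ is nonpositive and vanishes at $p$, so its complex Hessian at $p$ is negative semidefinite. The complex Hessian of $|Z|^{2d}$ at $p$ is positive definite. Hence $p$ is good.

By (a), $Y=X\cap S_p$ has dimension at least $\ell-2$, so \eqref{e:bound} forces $N_0=n$. If $\rho$ divided $A$, then $S_p$ would be defined by one equation, and we would have $\dim Y\geq\ell-1$, contrary to \eqref{e:bound}.

\smallskip
\noindent\emph{Step 2: There is a good point $p$ with $\rho(p,\bar p)>0$.}
Since $N_0=n$, the matrix $f'(Z)$ is square. It is block triangular, and its determinant $J(Z)$ is not identically zero by {\bf (I)}. The irreducible polynomial $\rho$ divides neither $A$ nor $J$, as $J$ does not involve $\bar W$. By Lemma \ref{lem:div} applied to $AJ$, there is $[q]\in\partial\Omega$ such that $f'(q)$ is invertible and $\alpha:=A(q,\bar q)\neq0$. By continuity, $\alpha>0$. Define a linear mapping of $\bC^{n+2}$ by
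\[
L\xi:=f'(q)\xi+\frac1\alpha\Big(\sum_j\xi_j\frac{\partial A}{\partial Z_j}(q,\bar q)\Big)f(q).
\]
Since $\la f(q),f(q)\ra_\ell=0$, the product rule applied to \eqref{e:basic} gives
\[
\la F'(q)\xi,F'(q)\xi\ra_{\ell'}=\alpha\,\la L\xi,L\xi\ra_\ell .
\]
By Euler's identity, $Lq=mf(q)+(d-m)f(q)=d\cdot f(q)$. The image of $L$ thus contains $f(q)$, and hence the image of $f'(q)$. So $L$ is invertible and $q$ is good. As $f$ is open near $q$, and the null vector $f(q)$ is a limit of positive vectors, there is a good point $p$ near $q$ with $\rho(p,\bar p)>0$.

\smallskip
\noindent\emph{Step 3: Conclusion.}
Take $p$ as in Step 2. The vector $f(p)$ is positive, so the maximal negative subspaces $D$ of $f(p)^\perp$ have dimension $\ell+1$. For such a $D$, the conditions
\[
f(Z)\in D,\qquad A(Z,\bar p)=0
\]
amount to $n+2-\ell$ homogeneous equations on $\bCP^{n+1}$. By (a), their solution set is nonempty, and all its components have dimension at least $\ell-1$. Let $Y$ be the Zariski open part of it on which $f(Z)\neq0$. Then $Y\subset S_p\cap\Omega$, because $D$ is negative and orthogonal to $f(p)$. To contradict \eqref{e:bound}, we need only choose $D$ so that $Y\neq\emptyset$.

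If $\ell\geq2$, then by (a) there is a point $[b]\in X\cap S_p$. The vector $f(b)$ is negative and orthogonal to $f(p)$, so we may choose $D$ to contain it. Then $[b]\in Y$.

If $\ell=1$, then $\ell'=1$ by \eqref{e:hyp}, and any $D$ will do because $f$ vanishes only at the origin. Indeed, suppose that $f(b)=0$ with $b\neq0$. Then $b_0=b_1=0$, and $f(e_1+tb)=e_1$ for all $t\in\bC$, while $f(e_0)=e_0$. So the affine line $\{[e_1+tb]\colon t\in\bC\}$ lies in $\Omega$, and by \eqref{e:basic} the values of $F$ on it are orthogonal to the negative vector $F(e_0)$. Proposition \ref{prop:main} would then give $2\leq\ell'$.

In both cases \eqref{e:bound} is contradicted. Hence $d=m$.
\end{proof}

\end{document}
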